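\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\newcommand{\ex}{{\rm\bf ex}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}

\title{\huge\bf Linear trees without delta-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi proved that for $k\geq 4$ the Tur\'an number of the $k$-expansion of a forest $T$
is $(\sigma(T)-1+o(1))\binom{n}{k-1}$, where $\sigma(T)$ is the least size of a set meeting
every edge of the expansion exactly once.
We give a self-contained proof consisting of one greedy lemma and two short counts.
It uses no delta-systems and yields the error term $O(n^{k-2})$ directly.
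A separate section extends the argument to the case $k=3$, a theorem of Kostochka, Mubayi,
and Verstra\"ete.
\end{abstract}

\section{Definitions: expansion, Tur\'an number}

A {\it $k$-graph} on $[n]=\{1,\dots,n\}$ is a family $\cF\subseteq\binom{[n]}{k}$, whose members
are called edges. The {\it Tur\'an number} $\ex(n,\cH)$ of a $k$-graph $\cH$ is the largest size
of a $k$-graph on $[n]$ with no copy of $\cH$.

The {\it $k$-expansion} $H^{(k)}$ of a graph $H$ arises by adding $k-2$ {\it new} vertices to
each edge of $H$, no new vertex being used twice. For a forest $T$ put
\begin{equation}\label{eq:sigma}
 \sigma(T):=\min\{|X|+e(T\setminus X): X\subseteq V(T)\mbox{ is independent}\},
\end{equation}
where $e(T\setminus X)$ counts the edges of $T$ that miss $X$.
Isolated vertices affect neither $\sigma(T)$ nor, for large $n$, the Tur\'an number.
So we assume that the forbidden forests have none.

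\section{Preliminaries: earlier proofs}

The order of magnitude and the leading coefficient of $\ex(n,T^{(k)})$ were first found for special
forests. Erd\H{o}s~\cite{E} treated matchings, Frankl and F\"uredi~\cite{FF} stars ($k\geq5$), and
F\"uredi, Jiang, and Seiver~\cite{FJS} paths ($k\geq 4$).
F\"uredi~\cite{F} obtained a formula for all forests and all $k\geq 4$.
His proof starts from a decomposition lemma of~\cite{FJS}, which rests on his intersection
semilattice lemma~\cite{F83}, the main tool of the delta-system method.
It then singles out about $n^{1/(\sigma+1)}$ vertices of high degree and estimates five classes of edges.

The shortest proof known to us is in the survey of Mubayi and Verstra\"ete~\cite{MV}.
It also goes through the semilattice lemma and an analysis of intersection patterns.
By the same method F\"uredi and Jiang~\cite{FJ} covered a much larger class of hypergraph trees,
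and they proved the error term $O(n^{k-2})$ announced in~\cite{F}.
Keevash, Lifshitz, Long, and Minzer~\cite{KLLM} handled expansions of bounded degree hypergraphs
using hypercontractivity, but only for sufficiently large $k$.
The case $k=3$, conjectured in~\cite{F}, was settled by Kostochka, Mubayi, and
Verstra\"ete~\cite{KMV} with the help of a canonical Ramsey theorem.

\section{The main result, a short proof of F\"uredi's theorem}

\begin{theorem}[F\"uredi~\cite{F}]\label{th:main}
Let $k\geq 4$, let $T$ be a forest with $q\geq 1$ edges, and let $\sigma=\sigma(T)$.
Then, as $n\to\infty$,
$$\ex(n,T^{(k)})=(\sigma-1+o(1))\binom{n}{k-1}.$$
More precisely, with $t:=2kq$ and $d:=t+t\binom{t}{\sigma}$ we have for all $n\geq\sigma$
\begin{equation}\label{eq:main}
 (\sigma-1)\binom{n-\sigma+1}{k-1}\leq \ex(n,T^{(k)})\leq(\sigma-1)\binom{n}{k-1}+2d^2n^{k-2}.
\end{equation}
\end{theorem}

The proof occupies Sections~\ref{S:cut}--\ref{S:proof} and quotes no other result.
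We try to embed the forest greedily and record the obstructions in a digraph of bounded out-degree.
Every edge is then either charged to a $(k-1)$-set, at most $\sigma-1$ edges to each, or determined
up to boundedly many choices by $k-2$ of its vertices.

Some ingredients are borrowed. The construction and the common links of Section~\ref{S:cut}
are from~\cite{F}, and cross-cuts go back to~\cite{FF}.
Counting edges by picking some of their vertices from small covers of links is the technique
Brada\v{c}, Buci\'c, and Sudakov~\cite{BBS} used for sunflowers.
What we add is Lemma~\ref{le:order}, a variant of the familiar degeneracy ordering of a graph
with a forbidden tree, and its simultaneous use for the hypergraph and for its common links.

\section{The cross-cut construction}\label{S:cut}

In this section $k\geq 3$. For the lower bound in~\eqref{eq:main} take all $k$-sets with exactly one
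element in $[\sigma-1]$. Suppose they contain a copy of $T^{(k)}$, and let $X$ be the set of vertices
of $T$ placed in $[\sigma-1]$. Then $X$ is independent, and each edge of $T\setminus X$ has one
of its new vertices in $[\sigma-1]$. Hence $|X|+e(T\setminus X)\leq\sigma-1$,
contrary to~\eqref{eq:sigma}.

From now on $X$ is a set attaining the minimum in~\eqref{eq:sigma}.
Split every $x\in X$ into $\deg_T(x)$ leaves, one on each edge at $x$, and call the resulting
forest $S$. It has $q$ edges and no isolated vertices.
The {\it common link} of a $\sigma$-set $A\subseteq[n]$ in a $k$-graph $\cF$ is
$$\cB_A:=\Big\{B\in\binom{[n]\setminus A}{k-1}: B\cup\{a\}\in\cF\mbox{ for every }a\in A\Big\}.$$

\begin{lemma}\label{le:link}
If $\cF$ contains no $T^{(k)}$, then no $\cB_A$ contains $S^{(k-1)}$.
\end{lemma}

\begin{proof}
Let $Y$ consist of $X$ and one new vertex from each edge of $T\setminus X$.
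Then $|Y|=\sigma$, and $Y$ is a {\it cross-cut}: it meets each edge of $T^{(k)}$ exactly once.
Removing $Y$ from these edges leaves $S^{(k-1)}$, since in an edge that loses $x\in X$
a new vertex can serve as the leaf replacing $x$.
So a copy of $S^{(k-1)}$ in $\cB_A$ and any bijection $Y\to A$ would give a copy of $T^{(k)}$ in $\cF$.
\end{proof}

\section{Ordering the vertices, the greedy lemma}\label{S:order}

\begin{lemma}\label{le:order}
Let $r\geq 2$, let $H$ be a forest with $q\geq1$ edges, and suppose that $\cH\subseteq\binom{[n]}{r}$
contains no $H^{(r)}$. Then there are an ordering of $[n]$ and sets $W(x)\subseteq[n]\setminus\{x\}$
of size at most $2rq$ such that
$$E\cap W(x)\neq\emptyset\quad\mbox{whenever $x\in E\in\cH$ and $x$ is not the last vertex of $E$.}$$
\end{lemma}

\begin{proof}
By adding edges we may assume that $H$ is a tree on at most $2q$ vertices, so that $H^{(r)}$ has
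at most $2rq$ vertices. We list the elements of $[n]$ one by one.
Let $U\neq\emptyset$ be the set of those not yet listed.

Take a largest subtree $R$ of $H$ for which $\cH$ has a copy of $R^{(r)}$ with $V(R)$ placed inside $U$.
(A single vertex qualifies. The new vertices may lie anywhere in $[n]$.)
Since $R\neq H$, some edge $uu'$ of $H$ has $u\in V(R)$ and $u'\notin V(R)$.
Let $x\in U$ be the image of $u$, and let $W(x)$ be the set of all other vertices of the copy.

Suppose that $E\in\cH$ contains $x$ and another vertex $y\in U$. Then $E$ meets $W(x)$,
for otherwise we could enlarge $R$ by adding $E$ to the copy and sending $u'$ to $y$.
So we list $x$ next.
\end{proof}

\section{Proof of the Main Theorem}\label{S:proof}

Suppose that $\cF\subseteq\binom{[n]}{k}$ contains no $T^{(k)}$.
Lemma~\ref{le:order} gives an ordering of $[n]$ and sets $W(x)$.
The {\it base} of $F\in\cF$ is $F$ without its last vertex in this ordering.
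By Lemma~\ref{le:link} we can also apply Lemma~\ref{le:order} to each $\cB_A$, with the forest $S$.
We keep only the resulting sets and denote them by $W_A(x)$.

Draw an {\it arrow} $x\to y$ if $y\in W(x)$, or if $y\in W_A(x)$ for some $\sigma$-set $A\subseteq W(x)$.
There are no loops, and at most $t+t\binom{t}{\sigma}=d$ arrows leave any vertex.
Let $\cF_1$ be the set of edges whose base spans no arrow, and let $\cF_2:=\cF\setminus\cF_1$.

\begin{claim}\label{cl:1}
Each $(k-1)$-set is the base of at most $\sigma-1$ edges of $\cF_1$.
\end{claim}

\begin{proof}
Suppose that $B$ spans no arrow and is the base of the edges $B\cup\{a\}$, $a\in A$, where $|A|=\sigma$.
For $x\in B$ the set $W(x)$ meets each of these edges but misses $B$. Thus $A\subseteq W(x)$
for all $x\in B$. Since $B\in\cB_A$, some $x\in B$ has $B\cap W_A(x)\neq\emptyset$.
This is an arrow inside $B$, a contradiction.
\end{proof}

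\begin{claim}\label{cl:2}
Each $F\in\cF_2$ spans a path $x\to y\to z$ on three distinct vertices, or two disjoint arrows.
\end{claim}

\begin{proof}
Let $x\to y$ be an arrow inside the base $B$ of $F$. Every vertex of $B$ sends an arrow to another
vertex of $F$. In particular $y\to z$ for some $z\in F$, and we are done unless $z=x$.
In that case use $k\geq 4$ to pick a third vertex $u\in B$, and let $u\to w\in F$.
If $w\in\{x,y\}$ we have the path $u\to x\to y$ or $u\to y\to x$.
Otherwise $x\to y$ and $u\to w$ are disjoint.
\end{proof}

There are at most $d^2n$ such paths, each lying in at most $n^{k-3}$ edges.
There are at most $(dn)^2$ pairs of disjoint arrows, each lying in at most $n^{k-4}$ edges. Therefore
$$|\cF|=|\cF_1|+|\cF_2|\leq(\sigma-1)\binom{n}{k-1}+2d^2n^{k-2},$$
which completes the proof of Theorem~\ref{th:main}. \hfill$\square$

\section{Triple systems}

This section is not needed for Theorem~\ref{th:main}. The assumption $k\geq4$ entered only through the
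third vertex in Claim~\ref{cl:2} and the count that follows it, and a supplementary argument covers $k=3$.
Deleting pairs of small degree and sampling at random are steps that also occur in~\cite{KMV},
but we need no Ramsey theorem.

\begin{theorem}[Kostochka, Mubayi, and Verstra\"ete~\cite{KMV}]
For every forest $T$ with at least one edge, $\ex(n,T^{(3)})=(\sigma(T)-1+o(1))\binom n2$.
\end{theorem}

\begin{proof}
The lower bound is in Section~\ref{S:cut}. For the upper bound keep the notation of
Section~\ref{S:proof}, with $k=3$, and relabel $[n]$ so that the ordering is the natural one.
The forest $S$ has as many components as $T\setminus X$, namely $m:=|V(T)|-\sigma$.
Hence $q-m\leq\sigma-1$.

Call $a$ and $b$ {\it twins} if $a\to b$ and $b\to a$.
Discard the at most $d^2n$ edges that span a directed path on three vertices, and consider a remaining
edge $\{a,b,c\}$, $a<b<c$. If it is in $\cF_1$, then $a\to c$ and $b\to c$, and we put the pair $ac$ into
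a graph $L_b$. If it is in $\cF_2$, then $a$ and $b$ are twins by the beginning of the proof of
Claim~\ref{cl:2}, and we put $ab$ into $L_c$. Thus $|\cF|\leq d^2n+\sum_i e(L_i)$.

A vertex of $L_i$ is {\it low} if it is smaller than $i$, and {\it high} otherwise.
Every edge of $L_i$ has a low end. High vertices receive an arrow from $i$, so there are at most $d$ of them.
A low vertex sends an arrow to each of its neighbors, so $e(L_i)\leq dn$.
Its low neighbors are its twins, and by Claim~\ref{cl:1} it has at most $\sigma-1$ high neighbors.

Fix $\varepsilon>0$, and call $i$ {\it rich} if $e(L_i)>(\sigma-1)(i-1)+2d\varepsilon n$.
It suffices to show that only $o(n)$ vertices are rich, since then
$|\cF|\leq(\sigma-1)\binom n2+2d\varepsilon n^2+o(n^2)$.
For rich $i$, repeatedly delete from $L_i$ low vertices of degree less than $\sigma$ and high vertices of
degree less than $\varepsilon n$. The remaining graph $M_i$ has more than $d\varepsilon n$ edges.
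So it has more than $\varepsilon n$ low vertices, and each of them has a low neighbor in $M_i$.

For every rich $i$ consider the set of low vertices of $M_i$ and the neighborhoods of its high vertices.
These are at most $(d+1)n$ sets, each of size at least $\varepsilon n$.
Select each vertex independently with probability $(\log n)^2/n$.
By Chernoff's bound, for large $n$ some outcome $Q$ has at most $2\log^2n$ elements and meets each of
these sets in at least $\frac{\varepsilon}{2}\log^2n$ elements.
Let $Z$ be the set of vertices reachable from $Q$ along at most $\sigma$ arrows. Then $|Z|=O(\log^2n)$.

We show that for large $n$ every $M_i$ has a copy of $S$ inside $Z$.
The graph of twins has maximum degree at most $d$, so we can choose low vertices $a_1,\dots,a_m\in Q$ of
$M_i$ at pairwise distance at least $5$ in that graph. Let $b_j$ be a low neighbor of $a_j$ in $M_i$, and map
one edge of the $j$th component of $S$ onto $a_jb_j$.
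At most $\sigma-1$ edges remain. We add them one at a time, each joining an unused vertex to a used vertex $z$.
If $z$ is high, it has an unused neighbor in $Q$.
If $z$ is low, its closed neighborhood in $M_i$ has at least $\sigma+1$ vertices. It meets at most one of
the pairs $a_jb_j$ and contains at most $\sigma-2$ of the vertices added after them, so again $z$ has an
unused neighbor. Each step goes into $Q$ or along an arrow, so the copy lies in $Z$.

There are at most $|Z|^{2q}$ possible copies of $S$ on $Z$. By Lemma~\ref{le:link} each of them lies in
$L_i$ for at most $\sigma-1$ values of $i$. So the number of rich vertices is $O(\log^{4q}n)=o(n)$.
\end{proof}

\section{Further problems}

Our constant $d$ grows exponentially with $\sigma$, and the argument says nothing about the true
coefficient of $n^{k-2}$. Exact values for some classes of trees can be found in~\cite{FJS,FJ} and in the
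recent work of Hou and Wang~\cite{HW}, all obtained with delta-systems.
It would be interesting to derive them from Lemma~\ref{le:order}, and to see whether that lemma
gives the error term $O(n)$ for $k=3$.

\end{document}
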